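\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\kk}{{\bf k}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\HH}{{\rm HH}}
\newcommand{\Ho}{{\rm H}}
\newcommand{\tHom}{\widehat{\rm Hom}}
\newcommand{\tEnd}{\widehat{\rm End}}
\newcommand{\tHH}{\widehat{\rm HH}{}}
\newcommand{\Perf}{{\rm Perf}}
\newcommand{\Sq}{{\rm Sq}}
\newcommand{\ot}{\otimes}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\ee}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\TT}{{\mathcal T}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Gerstenhaber bracket on the Hochschild and Tate--Hochschild cohomology via an arbitrary resolution}
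\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give formulas that compute the Gerstenhaber bracket on the Tate--Hochschild cohomology of any algebra, in all integer degrees, from an arbitrary projective or complete bimodule resolution. The same formulas apply to the ordinary Hochschild cohomology, where they contain Volkov's homotopy lifting formula. The homotopies in them are subject to no normalization, and one of the formulas uses no diagonal approximation. We also show that homotopies cannot be eliminated in general: the bracket on the endomorphisms of the unit is not an invariant of a monoidal triangulated category.
\end{abstract}

\section{Introduction}

Let $A$ be an associative algebra. The Gerstenhaber bracket on $\HH^*(A)$ is defined on the bar resolution \cite{Ger}, whereas the cohomology itself is usually found from a much smaller resolution. Formulas on smaller resolutions were obtained by Negron and Witherspoon \cite{NW} under conditions on the resolution, and by Su\'arez-\'Alvarez \cite{SA2} when one of the classes has degree one. Volkov \cite[Theorem 4]{Vol} proved a formula for any projective bimodule resolution $P$ of an algebra over a field. It requires a diagonal approximation $P\to P\ot_AP$ and, for each cocycle $P\to A$, a homotopy that is normalized with respect to the augmentation. This method was developed further in terms of $A_\infty$-coderivations \cite{NVW} and in exact monoidal categories \cite{VW}. A related $B_\infty$-structure is constructed in \cite{LVdB}.

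The Tate--Hochschild cohomology $\tHH^*(A)$, which goes back to Buchweitz \cite{Buc}, can be nonzero in all integer degrees. Wang \cite{W1} constructed a Gerstenhaber bracket on it, using a colimit of bar cochain complexes. For symmetric algebras this bracket can be recovered from a BV differential \cite{W1,LWZ}. For Frobenius algebras Usui \cite{Usui} described the cup product on any complete resolution. To our knowledge, there was no formula for Wang's bracket on an arbitrary resolution. A Tate class is in general not represented by a map $P\to A$, so neither Volkov's formula nor its normalization condition makes sense for it.

Our main result, Theorem \ref{main}, extends Volkov's theorem to the Tate--Hochschild cohomology. It holds in all degrees, with no finiteness or Gorenstein hypothesis, and it needs no normalization condition. One of its two forms needs no diagonal either. Namely, let endomorphisms $f$ and $g$ of $P$ represent classes of degrees $n$ and $m$. Choose any homotopy $H_f$ between $f\ot1$ and $1\ot f$ on $P\ot_AP$, and likewise $H_g$. Then the bracket is represented by the following combination of two graded commutators:
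$$
[f\ot1,H_g]-(-1)^{(n-1)(m-1)}[g\ot1,H_f].
$$
For the ordinary cohomology we deduce Volkov's formula, together with the error term that appears when the liftings are not normalized. We also deduce a formula with a single commutator, in which one class may be given on a resolution that is not projective. In Section \ref{COMP} we prove the main formulas for complete resolutions.

The idea that the bracket compares two proofs of commutativity is due to Schwede \cite{Sch}. On the bar resolution our homotopies are Stasheff's coderivations \cite{Sta} in the ordinary case. In the Tate case, two lifts of a bar cocycle and an explicit homotopy between them were used by Wang \cite{W2}.

Once the diagonal and the normalization are removed, one would like to remove the homotopies too, and to obtain the bracket from the monoidal triangulated structure alone, as is possible for graded commutativity \cite{SA1}. In Section \ref{TRI} we prove that there is no general construction of this kind. The counterexample is not presented as a category of bimodules, so it does not exclude constructions special to such categories. We finish with a short example.

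\section{Hochschild and Tate--Hochschild cohomology via the bar resolution}

Throughout, $\kk$ is a commutative ring, $A$ is an associative unital $\kk$-algebra, and $\ot=\ot_\kk$. If $X$ and $Y$ are complexes of $A$-bimodules, a map of degree $n$ from $X$ to $Y$ is a family of bimodule homomorphisms $X_i\to Y_{i-n}$. Such maps form the complex $\Hom(X,Y)$ with differential $\pa u=du-(-1)^nud$. We write $u\sim v$ if $u-v$ is a coboundary, even when $u$ and $v$ are not cocycles. Tensor products of maps follow the Koszul sign rule. The symbol $[u,v]$ denotes the graded commutator, and the Gerstenhaber bracket is written $\{x,y\}$. The classes $x,y$ and their representatives $f,g$ always have degrees $n,m$, and
$$\ee=(-1)^{(n-1)(m-1)}.$$

\begin{definition}
A bimodule is called projective if it is a direct summand of $A\ot M\ot A$ for some $\kk$-module $M$. A resolution of $A$ is a complex $P$ of projective bimodules, zero in negative degrees, with a chain map $\mu:P\to A$ that is a homotopy equivalence over $\kk$. A comparison morphism is a chain map between resolutions that commutes with $\mu$.
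\end{definition}

Over a field these are the usual notions. In general they are those of relative homological algebra \cite[Chapter IX]{ML}, which computes the cohomology of the bar complex without any flatness assumption. Comparison morphisms exist, are unique up to homotopy, and are homotopy equivalences.

Let $\tEnd(P)$ be the quotient of $\End(P)$ by the dg ideal of maps that vanish on $P_i$ for all large $i$. This is Vogel's complex \cite{Goi}. We set
$$
\HH^*(A)=\Ho^*\End(P)\cong\Ho^*\Hom(P,A),\qquad \tHH^*(A)=\Ho^*\tEnd(P),
$$
identifying the groups for different resolutions by comparison morphisms. We refer to these as the {\it ordinary case} and the {\it Tate case}.

Let $V=A/\kk1$, placed in homological degree $1$. Let $B$ be the normalized bar resolution, $B_N=A\ot V^{\ot N}\ot A$. It has a right linear contraction $\si$ and a left linear contraction $\si'$, given on $B_N$ by
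$$
\si(a\ot w)=1\ot\bar a\ot w,\qquad \si'(w\ot a)=(-1)^{N+1}w\ot\bar a\ot1 .
$$
Hence, for any resolution $P$, the map $\mu$ is a homotopy equivalence of complexes of left modules and of complexes of right modules. It follows that $P\ot_AQ$ is a resolution whenever $P$ and $Q$ are. The standard diagonal $\Delta_B:B\to B\ot_AB$ is the sum of all ways to cut a word in $V^{\ot N}$ into two words.

We recall Wang's complex \cite[Sections 3 and 4]{W1}. It is introduced there over a field, but the formulas make sense for any $\kk$. Let $\Omega^p$ be the cokernel of $B_{p+1}\to B_p$, placed in degree $p$, and let $\pi_p:B\to\Omega^p$ be the canonical chain map. The rule $w\mapsto\pi_p(w\ot1)$ identifies $A\ot V^{\ot p}$ with $\Omega^p$. So the complex $C_p^*=\Hom(B,\Omega^p)$ has terms
$$C^n_p=\Hom_\kk(V^{\ot(n+p)},A\ot V^{\ot p}).$$
The complex $C^*_0$ is the normalized Hochschild complex. The complex $C^*_{\rm sg}$ is the colimit of the chain maps $C^*_p\to C^*_{p+1}$, $f\mapsto f\ot1_V$.

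For $g\in C^m_q$ let $\bar g:V^{\ot(m+q)}\to V^{\ot(q+1)}$ be the map of degree $m-1$ obtained by projecting the factor $A$ to $V$. For $f\in C^n_p$ one sets
\begin{multline}\label{circ}
f\circ g=\sum_{i=0}^{n+p-1}(f\ot1^{\ot q})(1^{\ot i}\ot\bar g\ot1^{\ot(n+p-1-i)})\\
-(-1)^{n(m-1)}\sum_{i=0}^{p-1}(1_A\ot1^{\ot i}\ot\bar g\ot1^{\ot(p-1-i)})(f\ot1^{\ot(m+q-1)})
\end{multline}
and $\{f,g\}=f\circ g-\ee\,g\circ f$. For $p=q=0$ this is Gerstenhaber's bracket. On $C^*_{\rm sg}$, where we may take $p$ and $q$ large, it is Wang's bracket. The Gerstenhaber square $\Sq(x)$ is the class of $f\circ f$. {\it All statements about squares assume that $n$ is even or that $2=0$ in $\kk$.}

We now express these operations by endomorphisms of $B$. For $f\in C^n_p$ define the {\it left operator} $\hat f$ by
$$
\hat f(a\ot v_1\ot\dots\ot v_N\ot b)=af(v_1\ot\dots\ot v_{n+p})\ot v_{n+p+1}\ot\dots\ot v_N\ot b
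$$
for $N\ge n+p$, and by zero for smaller $N$. Symmetrically, a {\it right operator of level $p$} applies a map $V^{\ot(n+p)}\to V^{\ot p}\ot A$ to the last $n+p$ letters, with the Koszul sign. Finally, put
$$h_f=\sum_{i\ge0}1_A\ot1^{\ot i}\ot\bar f\ot1\ot\dots\ot1\ot1_A\in\End^{n-1}(B).$$

\begin{lemma}\label{bar}
The following statements hold for $C^*_0$ and $\End(B)$ in the ordinary case, and for $C^*_{\rm sg}$ and $\tEnd(B)$ in the Tate case.
\begin{enumerate}
\item The map $f\mapsto\hat f$ is a quasi-isomorphism.
\item $\widehat{f\circ g}=[\hat f,h_g]$.
\item If $f$ is a cocycle, then $\hat f-\pa h_f$ is a right operator, of level $0$ in the ordinary case.
\end{enumerate}
\end{lemma}
\begin{proof}
In $\hat fh_g-(-1)^{n(m-1)}h_g\hat f$, the term of the first product with index $i\ge n+p$ cancels the term of the second product with index $i-n$. The remaining terms are the two sums in \eqref{circ}. This proves 2.

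In the ordinary case $\hat f=(f\ot1)\Delta_B$ and $\mu\hat f=f$, which gives 1. For a cocycle $f$ one has the classical equality $\pa h_f=(f\ot1-1\ot f)\Delta_B$, which gives 3. Indeed, the terms of $\pa h_f$ in which the multiplication does not touch $\bar f$ cancel in pairs, the other interior terms cancel by the cocycle condition, and two terms remain at the ends of the word.

In the Tate case we calculate with $\kk$-linear endomorphisms of $B$ modulo those vanishing in large degrees. There $\pa\si=1$ and $\si^2=0$. So
$$\RR=\{u\in\tEnd(B)\mid[u,\si]=0\}$$
is a subcomplex, and it contains the right operators. Conversely, let $u$ have degree $n$ and commute with $\si$ on $B_N$ for $N\ge s-1$, where $s$ is large. Then $u(1\ot V^{\ot s}\ot1)\subset\si(B)$, so $u$ coincides on $B_s$ with a right operator of level $s-n$. Both maps commute with $\si$ in degrees at least $s$, and $\si(B_N)$ generates $B_{N+1}$. Hence they coincide in all these degrees. Thus $\RR$ consists exactly of the right operators.

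For any $u\in\End^n(B)$ let $\bar u$ be the endomorphism of $\bigoplus_NV^{\ot N}\ot A$ that sends $w$ to $u(1\ot w)$ with the first factor projected to $V$. Put $h(u)=\sum_{i\ge0}1_A\ot1^{\ot i}\ot\bar u$. Then $h(\hat f)=h_f$. Separating the term with $i=0$ gives $[h(u),\si]=\si u\si$. Applying $\pa$, we get
$$[\pa h(u),\si]=[u,\si]-\si(\pa u)\si.$$
If $\pa u\in\RR$, the last term vanishes, and so $u-\pa h(u)\in\RR$. Therefore $\tEnd(B)/\RR$ is acyclic.

The same argument with $\si'$ shows that the left operators form a subcomplex whose inclusion into $\tEnd(B)$ is a quasi-isomorphism. The map $f\mapsto\hat f$ is a bijection from $C^*_{\rm sg}$ to this subcomplex. Its inverse sends $u$ to $\pi_pu$ with $p$ large, and is a chain map because $\pi_p$ is. This proves 1. Taking $u=\hat f$ in the previous paragraph proves 3.
\end{proof}

We use part 1 to identify the cohomology of $C^*_0$ and $C^*_{\rm sg}$ with $\HH^*(A)$ and $\tHH^*(A)$.

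\section{Commuting pairs}

In this section we work in an arbitrary dg category over $\kk$. A homotopy equivalence is a cocycle of degree $0$ that is invertible in cohomology. If endomorphisms $a$ and $b$ have degrees $n-1$ and $m-1$, then expanding $\pa[a,b]$ gives
\begin{equation}\label{parts}
[\pa a,b]\sim\ee[\pa b,a].
\end{equation}

\begin{definition}
A commuting pair on an object $Z$ consists of two quasi-isomorphisms of complexes $L:C\to\End(Z)$ and $R:C'\to\End(Z)$ such that $[La,Rb]=0$ for all $a$ and $b$. A frame of $x\in\Ho^n\End(Z)$ is a triple $(l_x,r_x,H_x)$, where $l_x$ and $r_x$ are images of cocycles under $L$ and $R$, both represent $x$, and $\pa H_x=l_x-r_x$.
\end{definition}

Fix a commuting pair on $Z$. Every class has a frame, and $\Ho^*\End(Z)$ is graded commutative because $[l_x,r_y]=0$.

\begin{lemma}\label{frame}
The elements $[l_x,H_y]-\ee[l_y,H_x]$ and $[l_x,H_x]$ are cocycles. Their classes, which we denote by $\la x,y\ra$ and $\la x\ra$, do not depend on the frames.
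\end{lemma}
Here and below, statements about $\la x\ra$ are statements about squares.
\begin{proof}
We have $\pa[l_x,H_y]=(-1)^n[l_x,l_y]$, which gives the first assertion. Since $L$ and $R$ are injective in cohomology, two frames of $x$ are related by adding triples of three kinds:
$$(\pa a,0,a),\ a\in L(C);\qquad(0,\pa b,-b),\ b\in R(C');\qquad(0,0,z),\ \pa z=0.$$
The second kind does not change either element. The third kind changes them by commutators of cocycles, which are coboundaries by graded commutativity. For the first kind, \eqref{parts} gives
$$[\pa a,H_y]\sim\ee[l_y-r_y,a]=\ee[l_y,a],$$
so the class of the first element is unchanged. The second element changes by
$$[\pa a,H_x]+[l_x,a]+[\pa a,a]\sim-[l_x,a]+[l_x,a]+\pa(a^2)\sim0.$$
The frame of $y$ is treated by antisymmetry.
\end{proof}

\begin{lemma}\label{transfer}
Let $\Delta:X\to Z$ be a homotopy equivalence and $f\in\End^n(X)$ a cocycle. Let $l_f$ and $r_f$ be images of cocycles under $L$ and $R$, and suppose that
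$$\pa\alpha_f=l_f\Delta-\Delta f,\qquad\pa\beta_f=r_f\Delta-\Delta f.$$
Take analogous data for $g$, let $x,y$ be the classes of $l_f,l_g$, and put
$$f*g=r_f\alpha_g-l_f\beta_g-(-1)^{n(m-1)}(\alpha_g-\beta_g)f.$$
Then $f*g-\ee\,g*f$ represents $\la x,y\ra\Delta$, and $f*f$ represents $\la x\ra\Delta$.
\end{lemma}
\begin{proof}
Composition with $\Delta$ is a quasi-isomorphism $\End(Z)\to\Hom(X,Z)$. So there is a frame $(l_f,r_f,H_f)$. The map $H_f\Delta-(\alpha_f-\beta_f)$ is a cocycle, and after adding a cocycle to $H_f$ we may assume that it is a coboundary. Choose $H_g$ in the same way. Then $l_fH_g\Delta\sim l_f(\alpha_g-\beta_g)$ and
$$H_gl_f\Delta=H_g\Delta f+H_g\pa\alpha_f\sim(\alpha_g-\beta_g)f+(-1)^m(l_g-r_g)\alpha_f.$$
Since $\ee=-(-1)^{n(m-1)+m}$, we obtain
$$[l_f,H_g]\Delta\sim f*g+(l_f-r_f)\alpha_g+\ee(l_g-r_g)\alpha_f.$$
The last two terms disappear when we subtract $\ee[l_g,H_f]\Delta$. For the square they cancel each other, because then $\ee=-1$ in $\kk$.
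\end{proof}

\begin{corollary}\label{strict}
With $\Delta$, $f$, $l_f$, $r_f$ as above, suppose that $l_f\Delta=\Delta f$ and $r_f\Delta=\Delta(f-\pa h_f)$ for some $h_f\in\End(X)$, and likewise for $g$. Then $\Delta([f,h_g]-\ee[g,h_f])$ represents $\la x,y\ra\Delta$, and $\Delta[f,h_f]$ represents $\la x\ra\Delta$.
\end{corollary}
\begin{proof}
Take $\alpha_f=0$ and $\beta_f=-\Delta h_f$, and likewise for $g$. Then $f*g=\Delta[f,h_g]$.
\end{proof}

\section{Gerstenhaber bracket via an arbitrary resolution}

If $f$ vanishes in large degrees, then $f\ot1$ usually does not. So in the Tate case we must first specify which maps of tensor products are neglected.

\begin{definition}
A filtered complex is a complex $X$ with subcomplexes $F_0X\subset F_1X\subset\cdots$. A map $u:X\to Y$ of filtered complexes is controlled if each $u(F_pX)$ lies in some $F_qY$. It is negligible if $u(X)$ lies in some $F_qY$. We denote by $\tHom(X,Y)$ the complex of controlled maps modulo negligible ones.
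\end{definition}

The complexes $\tHom(X,Y)$ form a dg category. We write $X^{\rm st}$ for $X$ with the standard filtration $F_p=X_{<p}$. A resolution carries the standard filtration, so that $\tHom(P,P)=\tEnd(P)$. A tensor product of two resolutions, however, carries the filtration
$$F_p(P\ot_AQ)=\bigoplus_{\min(i,j)<p}P_i\ot_AQ_j.$$
The maps $f\ot1$ and $1\ot f$ are controlled, and they are negligible if $f$ is. In the Tate case all maps below are taken in $\tHom$. In the ordinary case they are taken in $\Hom$, and filtrations are ignored.

Call a complex {\it eventually contractible} if it has an endomorphism $t$ such that $\pa t=1$ in all large degrees. Call a filtered complex $X$ {\it admissible} if $F_0X$ and all $F_{p+1}X/F_pX$ are eventually contractible, each inclusion $F_pX\subset F_{p+1}X$ splits degreewise, and each $X_{<N}$ lies in some $F_pX$.

\begin{lemma}\label{filt}
If $X$ is admissible, then the identity $X^{\rm st}\to X$ is a homotopy equivalence in the dg category of controlled maps.
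\end{lemma}
\begin{proof}
We construct a map $s$ that preserves every $F_p=F_pX$ and such that $\rho=1-\pa s$ vanishes on each $F_p$ in large degrees, depending on $p$. Then $\rho:X\to X^{\rm st}$ is controlled, and it is a homotopy inverse, with $s$ serving as both homotopies.

Such an $s$ exists on $F_0$. Suppose that it is defined on $F_p$. Extend it to a map $s_1$ on $F_{p+1}$, using a degreewise splitting and the map $t$ on $F_{p+1}/F_p$. Put $\rho_1=1-\pa s_1$. There is $N$ such that in degrees at least $N$ the chain map $\rho_1$ kills $F_p$ and sends $F_{p+1}$ to $F_p$. Define $s_2$ to be $s_1$ in degrees less than $N$, and $s_1+s_1\rho_1$ in the other degrees. Then $s_2$ extends $s$. In degrees greater than $N$ we have
$$1-\pa s_2=\rho_1-(1-\rho_1)\rho_1=\rho_1^2=0.$$
Since $X$ is the union of the $F_p$, induction completes the construction.
\end{proof}

\begin{lemma}\label{pair}
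Let $X$, $P$, $Q$ be resolutions and $\Delta:X\to P\ot_AQ$ a comparison morphism. In both cases, the maps $Lf=f\ot1$ and $Rf=1\ot f$ form a commuting pair on $P\ot_AQ$, and $\Delta$ is a homotopy equivalence. If cocycles $f$, $f'$, $f''$ on $X$, $P$, $Q$ represent the same class, then
$$(f'\ot1)\Delta\sim\Delta f\sim(1\ot f'')\Delta.$$
\end{lemma}
\begin{proof}
We treat the Tate case. The ordinary case is the same argument without filtrations. Put $Z=P\ot_AQ$, and let $Z'$ be the same complex filtered by $P_{<p}\ot_AQ$.

The map $P_p\ot_AQ\to P_p$ is a homotopy equivalence of complexes of bimodules. Indeed, it is a retract of a map $A\ot M\ot Q\to A\ot M\ot A$, and $Q\to A$ is a homotopy equivalence of complexes of right modules. So $P_p\ot_AQ$ is eventually contractible, and so is $P\ot_AQ_p$ by symmetry. In degrees greater than $2p$, the complex $F_{p+1}Z/F_pZ$ is the direct sum of these two complexes. Hence $Z'$ and $Z$ are admissible.

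By Lemma \ref{filt}, the identity maps $Z^{\rm st}\to Z'$ and $\iota:Z'\to Z$ are homotopy equivalences. Therefore so are $\Delta:X\to Z$ and the controlled map $e=1\ot\mu:Z'\to P$. We have
$$\iota(f'\ot1)=(f'\ot1)\iota,\qquad e(f'\ot1)=f'e.$$
Thus $L$ acts in cohomology as conjugation by the isomorphism $\iota e^{-1}$, and is a quasi-isomorphism. Moreover, $e\iota^{-1}\Delta$ is the class of a comparison morphism $X\to P$. This gives $(f'\ot1)\Delta\sim\Delta f$. The statements about $R$ are symmetric, and the images of $L$ and $R$ commute.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $A$ be any $\kk$-algebra and $P$, $Q$ any resolutions of $A$. Let $x$ and $y$ be classes of degrees $n$ and $m$, both in $\HH^*(A)$ or both in $\tHH^*(A)$. Let $f',g'$ be endomorphisms of $P$ and $f'',g''$ endomorphisms of $Q$ that represent $x,y$.

$1.$ Let $X$ be a resolution, $\Delta:X\to P\ot_AQ$ a comparison morphism, and $f,g$ endomorphisms of $X$ representing $x,y$. There are maps $\alpha_f,\beta_f:X\to P\ot_AQ$ such that
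\begin{equation}\label{ab}
\pa\alpha_f=(f'\ot1)\Delta-\Delta f,\qquad\pa\beta_f=(1\ot f'')\Delta-\Delta f,
\end{equation}
and likewise for $g$. For any choice of them put
$$f*g=(1\ot f'')\alpha_g-(f'\ot1)\beta_g-(-1)^{n(m-1)}(\alpha_g-\beta_g)f.$$
Then a cocycle $c$ on $X$ represents $\{x,y\}$ if and only if
\begin{equation}\label{F1}
\Delta c\sim f*g-\ee\,g*f.
\end{equation}

$2.$ There is an endomorphism $H_f$ of $P\ot_AQ$ such that $\pa H_f=f'\ot1-1\ot f''$, and likewise for $g$. For any choice of them, a cocycle $c$ on $P$ represents $\{x,y\}$ if and only if
\begin{equation}\label{F2}
c\ot1\sim[f'\ot1,H_g]-\ee[g'\ot1,H_f].
\end{equation}

In the same sense, $f*f$ and $[f'\ot1,H_f]$ compute $\Sq(x)$.
\end{theorem}

Every map $X\to P\ot_AQ$ is controlled. So in the Tate case the equalities \eqref{ab} are simply required to hold in the components $P_i\ot_AQ_j$ with both $i$ and $j$ large.

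\begin{proof}
All the homotopies exist by Lemma \ref{pair}. Identify the cohomology of $A$ with that of the endomorphisms of $P\ot_AQ$ by $L$. Lemma \ref{frame} then gives operations $\la x,y\ra_{P,Q}$ and $\la x\ra_{P,Q}$. By Lemmas \ref{frame}, \ref{transfer} and \ref{pair}, the formulas of the theorem compute these operations. We identify them with the bracket and the square in two steps.

1. The operations do not depend on $P$ and $Q$. Let $i:P\to P'$ and $j:Q\to Q'$ be comparison morphisms that have chain retractions $i^-$ and $j^-$. The cocycles $if'i^-$ and $jf''j^-$ represent $x$. The map $i\ot j$ is controlled, and it is a homotopy equivalence because $\Delta$ and $(i\ot j)\Delta$ are. It intertwines $f'\ot1$ with $if'i^-\ot1$, and $1\ot f''$ with $1\ot jf''j^-$. Apply Corollary \ref{strict} to $i\ot j$, the cocycle $f'\ot1$ and the homotopy $H_f$. It shows that the operations for $(P,Q)$ and $(P',Q')$ coincide.

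For any $P$, the inclusions of $P$ and $B$ into the mapping cylinder of a comparison morphism $P\to B$ have chain retractions, since they split degreewise and have contractible cokernels. The cylinder is a resolution. So we may assume that $P=Q=B$.

2. Take $X=B$ and $\Delta=\Delta_B$. Represent $x$ and $y$ by cocycles $f\in C^n_p$ and $g\in C^m_q$, with $p=q=0$ in the ordinary case. By Lemma \ref{bar}, the class $x$ is represented by the left operator $\hat f$ and by the right operator $\check f=\hat f-\pa h_f$.

The difference $\Delta_B\hat f-(\hat f\ot1)\Delta_B$ consists of the cuts that leave fewer than $p$ letters on the left. So it is negligible, and it is zero if $p=0$. The same argument at the right end shows that $\Delta_B\check f=(1\ot\check f)\Delta_B$ in both cases. Left operators commute with right operators, so $[\hat f,h_g]-\ee[\hat g,h_f]$ and $[\hat f,h_f]$ are cocycles. By Corollary \ref{strict} they represent $\la x,y\ra_{B,B}$ and $\la x\ra_{B,B}$. By Lemma \ref{bar} they equal $\widehat{\{f,g\}}$ and $\widehat{f\circ f}$.
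\end{proof}

The rest of this section concerns the ordinary case. We first recover Volkov's formula.

\begin{corollary}\label{volkov}
Let $\Delta:P\to P\ot_AP$ be a comparison morphism, and let cocycles $f,g:P\to A$ represent $x,y$. Take any endomorphisms $\phi$, $\phi_f$, $\phi_g$ of $P$ such that
$$\pa\phi=(\mu\ot1-1\ot\mu)\Delta,\qquad\pa\phi_f=(f\ot1-1\ot f)\Delta,$$
and likewise for $g$. Let $e_f$ be the class of the cocycle $\mu\phi_f+(-1)^nf\phi$, and define $e_g$ similarly. Then $f\phi_g-\ee\,g\phi_f$ represents
$$\{x,y\}+xe_g-\ee\,ye_f,$$
where the product is induced by composition in $\End(P)$.
\end{corollary}

In the sign convention of \cite{Vol}, the map $(-1)^n\phi_f$ is a homotopy lifting when $e_f=0$. So \cite[Theorem 4]{Vol} is the case where $\kk$ is a field and $e_f=e_g=0$.

\begin{proof}
Lift $f$ and $g$ to cocycles $\tilde f,\tilde g\in\End(P)$, and use them on $X=P=Q$ in Theorem \ref{main}. The map
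$$\psi_f=(\mu\ot1)\alpha_{\tilde f}-(1\ot\mu)\beta_{\tilde f}+\phi\tilde f$$
satisfies $\pa\psi_f=\pa\phi_f$. Since $\mu\ot1$ is a homotopy equivalence, we can add a cocycle to $\alpha_{\tilde f}$ so that $\psi_f\sim\phi_f$. Thus we may assume that $\phi_f=\psi_f$ and $\phi_g=\psi_g$. We have $\mu\phi=0$ for degree reasons, and hence
$$(\mu\ot\mu)(\tilde f*\tilde g)=f\phi_g-f\phi\tilde g-(-1)^{n(m-1)}\mu\phi_g\tilde f.$$
By \eqref{F1}, the class $\{x,y\}$ is represented by
$$
f\phi_g-\ee\,g\phi_f-(-1)^{n(m-1)}\big(\mu\phi_g+(-1)^mg\phi\big)\tilde f+\ee(-1)^{m(n-1)}\big(\mu\phi_f+(-1)^nf\phi\big)\tilde g.
$$
It remains to use graded commutativity.
\end{proof}

The next formula uses only one homotopy. It has the same shape as the formula of \cite{SA2} for $m=1$. The complex $Y$ in it can be, for example, an injective resolution of $A$.

\begin{corollary}\label{single}
Let $\kk$ be a field and $\nu:P\to Y$ a quasi-isomorphism from a resolution to any complex of bimodules. Let cocycles $f\in\End(Y)$ and $g\in\End(P)$ represent $x$ and $y$. Then there is $K\in\End(P\ot_AY\ot_AP)$ such that
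$$\pa K=g\ot1\ot1-1\ot1\ot g,$$
and for any such $K$ the cocycle $[1\ot f\ot1,K]$ represents $\{x,y\}$.
\end{corollary}
\begin{proof}
Indices will show the tensor factors on which a map acts. First let $Y=P$. By graded commutativity the class of $[f_2,K]$ does not depend on $K$. So we may take $K=H_g^{12}+H_g^{23}$, with $H_g$ and $H_f$ as in Theorem \ref{main}. We have $f_2=f_1-\pa H_f^{12}$ and $[f_1,H_g^{23}]=[g_3,H_f^{12}]=0$. Thus \eqref{parts} gives $[f_2,H_g^{23}]\sim-\ee[g_2,H_f^{12}]$. Using \eqref{parts} once more, we get
$$[f_2,K]\sim[f_2,H_g^{12}]-\ee[g_2,H_f^{12}]\sim[f_1,H_g^{12}]-\ee[g_1,H_f^{12}],$$
and \eqref{F2} applies.

In general, $N=1\ot\nu\ot1$ is a quasi-isomorphism of homotopically projective complexes, hence a homotopy equivalence. It commutes with $G=g_1-g_3$. So $K$ exists, and for a given $K$ there is $K'$ on $P\ot_AP\ot_AP$ with $\pa K'=G$ and $KN\sim NK'$. Write $f\nu-\nu f'=\pa t$, where $f'$ represents $x$ on $P$. Then
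$$
[f_2,K]N-N[f'_2,K']\sim(\pa t_2)K'-(-1)^{n(m-1)}K\pa t_2\sim\ee\big(Gt_2-(-1)^{m(n-1)}t_2G\big)=0.
$$
This reduces the assertion to the case $Y=P$.
\end{proof}

\section{Formulas via a complete resolution}\label{COMP}

When $A$ has a complete resolution, the Tate case can be stated in terms of ordinary chain maps and homotopies.

\begin{definition}
A complete resolution of $A$ is a complex $T$ of projective bimodules such that $T_{\ge e}=P_{\ge e}$ for a given resolution $P$ and some $e\ge0$, the complex $\Hom(T,M)$ is acyclic for each projective bimodule $M$, and $T$ is contractible as a complex of left modules and as a complex of right modules.
\end{definition}

For a finite dimensional Gorenstein algebra over a field, in particular for a self-injective one, these are the usual complete bimodule resolutions \cite{BJ}. The last condition is then automatic. Indeed, the cycles of $T$ have finite projective dimension on each side. These dimensions are bounded by the injective dimension of $A$, and so they are zero.

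Let $T$ be a complete resolution. The kernel of the surjection $\End(T)\to\tEnd(P)$ is the union of the complexes $\Hom(T,T_{<p})$. Each of them is acyclic, being the limit of the surjective tower of acyclic complexes $\Hom(T,T_{<p}/T_{<q})$. Hence
\begin{equation}\label{Tate}
\Ho^*\End(T)\cong\tHH^*(A).
\end{equation}

Let $T\hot_AT$ be the complex with terms $\prod_{i+j=N}T_i\ot_AT_j$. Keeping only the components with $i$ and $j$ large, we obtain from a map $T\to T\hot_AT$ an element of $\tHom(P,P\ot_AP)$. We call a chain map $T\to T\hot_AT$ a {\it diagonal} if this element is homotopic to a comparison morphism.

\begin{theorem}\label{complete}
Let $T$ be a complete resolution of $A$, and represent classes of $\tHH^*(A)$ by cocycles in $\End(T)$. Then diagonals $\Delta$ exist, and Theorem \ref{main} holds with $X=P=Q=T$, with $T\hot_AT$ in place of $P\ot_AQ$, and with all maps taken in $\Hom$. Its second part, including the formula for the square, holds also with the usual tensor product $T\ot_AT$.
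\end{theorem}
\begin{proof}
We use a standard observation. Suppose that all the complexes $D_{\bullet,j}$ of a bicomplex $D$ are contractible. Then the totalization formed by the families $(w_{ij})_{i+j=N}$ that vanish for large $j$ is contractible. Indeed, the contractions give a map $s$ with $\pa s=1+\tau$, where $\tau$ has bidegree $(1,-1)$, and the geometric series inverts $1+\tau$ on such families. The same holds with $i$ and $j$ interchanged. Note also that $T\ot_AM$ and $M\ot_AT$ are contractible for any projective bimodule $M$, because $T$ is contractible on each side.

1. Put $W=T\hot_AT$. By the observation, the functor $T\hot_A-$ sends $T_{<e}$, $P_{<e}$ and the cone of $\mu$ to contractible complexes. So the maps
$$W\longrightarrow T\hot_AP_{\ge e}\longleftarrow T\hot_AP\longrightarrow T$$
are homotopy equivalences. Give $T$ the standard filtration, and let $F_pW$ consist of the families that vanish whenever $i,j\ge e+p$. In large degrees $F_0W$ is the direct sum of the contractible complexes $T_{<e}\hot_AT$ and $T\hot_AT_{<e}$. The quotients $F_{p+1}W/F_pW$ were considered in Lemma \ref{pair}. Thus $W$ is admissible. By Lemma \ref{filt}, the objects $T$ and $W$ are homotopy equivalent in the dg category $\mathcal A$ formed by these two objects and all controlled maps.

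There are two dg functors on $\mathcal A$. The first forgets the filtrations. The second passes to $\tHom$, where $T\cong P$ and $W\cong P\ot_AP$ through the common quotients $P_{\ge e}$ and $P_{\ge e}\ot_AP_{\ge e}$. Both functors respect the maps $f\ot1$ and $1\ot f$. Both are quasi-isomorphisms on $\End(T)$, the second one by \eqref{Tate}. Hence they are quasi-isomorphisms on all morphism complexes of $\mathcal A$.

It follows that diagonals exist, and that Lemma \ref{pair} holds for $T$ and $W$, both in $\mathcal A$ and after forgetting the filtrations. Choose $H_f$ and $H_g$ in $\mathcal A$. Then \eqref{F2} and the formula for the square hold after applying the second functor, so they hold in $\mathcal A$ and in $\End(W)$. Lemma \ref{frame} extends them to all choices of homotopies, and Lemma \ref{transfer} gives the first part of Theorem \ref{main}.

2. Let $W'$ and $W''$ be the subcomplexes of $W$ formed by the families vanishing for large $j$ and for large $i$ respectively. They are contractible, and there is a degreewise split exact sequence
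$$0\longrightarrow T\ot_AT\longrightarrow W'\oplus W''\longrightarrow W\longrightarrow0.$$
All the maps $f\ot1$ and $1\ot f$ act on this sequence. The cone of its first map therefore has homotopy equivalences to $W$ and to a shift of $T\ot_AT$, both commuting with these actions. A shift does not change the endomorphism dg algebra. So $L$ and $R$ form commuting pairs on the cone and on $T\ot_AT$, and they induce equal maps in cohomology. By Corollary \ref{strict}, these pairs give the same operations as the pair on $W$.
\end{proof}

The proof shows that $T\ot_AT$ is homotopy equivalent to $T$ shifted by one degree. So for this complex it is essential that \eqref{F2} does not involve a diagonal.

\section{The bracket is not a triangulated invariant}\label{TRI}

The graded endomorphism ring of the unit of a monoidal stable $\infty$-category is a Gerstenhaber algebra. A general formula for its bracket that used no homotopies would make the bracket an invariant of the homotopy category with its triangles and tensor product.

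\begin{theorem}\label{counter}
Let $\kk$ be a field of characteristic zero. There are two $\kk$-linear monoidal stable $\infty$-categories whose homotopy categories are equivalent as monoidal triangulated categories, and such that the bracket on the graded endomorphisms of the unit is zero for the first and nonzero for the second.
\end{theorem}

We use two known results. By formality of the little discs operad \cite{Tam,Fre}, every Gerstenhaber algebra over $\kk$ is, functorially, the cohomology of an $E_2$-algebra. By \cite[Sections 4.8.5, 5.1.2 and 7.1.2]{Lur}, the multiplication $E\ot E\to E$ of an $E_2$-algebra is a map of $E_1$-algebras. The external product followed by extension of scalars along this map makes $\Perf(E)$ a monoidal stable $\infty$-category. This construction is functorial in $E$, and the endomorphism $E_2$-algebra of the unit is $E$.

\begin{proof}
Degrees in this proof are cohomological. For $c\in\{0,1\}$ let $G_c=\kk[u^{\pm1}]\ot\Lambda(r)$, where $|u|=2$ and $|r|=-1$. Define a bracket by the Leibniz rule and the equalities
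$$\{r,-\}=0,\qquad\{u^a,u^b\}=c\,ab\,ru^{a+b}.$$
All double brackets vanish, so $G_c$ is a Gerstenhaber algebra. The inclusion $\Lambda(r)\subset G_c$ gives a map of $E_2$-algebras $E\to E_c$. Let $I:\TT\to\TT_c$ be the induced monoidal triangle functor between the homotopy categories of perfect modules. We show that $\TT_0$ and $\TT_1$ are equivalent.

1. The algebra $S=\kk[u^{\pm1}]$ is the free $E_1$-algebra on $u$ with $u$ inverted, so it maps to $E_c$. The composition $S\ot E\to E_c\ot E_c\to E_c$ is an equivalence of $E_1$-algebras under $E$. Hence the triangulated category $\TT_c$ and the triangle functor $I=S\ot-$ do not depend on $c$. Moreover,
\begin{equation}\label{orbit}
\Hom_{\TT_c}(IX,IY)=\bigoplus_{a\in\mathbb Z}u^a\,I\big(\Hom_\TT(X,\Sigma^{-2a}Y)\big).
\end{equation}
Since the equivalence was defined by the multiplication of $E_c$, the element $u\in S$ acts on $IX$ as the tensor product $u\ot1_{IX}$ in $\TT_c$.

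For degree reasons, every $E_1$-algebra with cohomology $\Lambda(r)$ is formal. So $E$ is equivalent to the derived endomorphism algebra of the $\kk[t]$-module $\kk$, where $|t|=2$. Thus $\TT$ and $\TT_c$ are the thick subcategories generated by $\kk$ and by $S$ in the derived categories of $\kk[t]$ and $S[t]$. These rings are graded principal ideal domains, so dg modules over them are determined by their cohomology. Therefore every object of $\TT$ is a sum of shifts of the modules $X_j=\kk[t]/(t^j)$, and every object of $\TT_c$ is a sum of shifts of the modules $IX_j$. In particular, $I$ is essentially surjective. The unit of $\TT$ is $X_1$, and $\Hom_\TT(X_j,X_j)=\kk$, because the self-extensions of $X_j$ have odd total degree.

2. We claim that $1_{IX}\ot u=u\ot1_{IX}$ for all $X$. The rule $u\mapsto2u$, $r\mapsto r$ is an automorphism of the Gerstenhaber algebra $G_c$. It induces a monoidal autoequivalence of $\TT_c$ under $\TT$. This autoequivalence acts by $2^a$ on the summand with index $a$ in \eqref{orbit}, and it multiplies $1_{IX}\ot u$ by $2$. Hence
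$$1_{IX}\ot u=(u\ot1_{IX})I(z_X)$$
for a unique $z_X\in\Hom_\TT(X,X)$. The maps $z_X$ are natural, commute with shifts, and satisfy $z_{X_1}=1$. Each $z_{X_j}$ is a scalar. Naturality with respect to the nonzero projection $X_j\to X_1$ shows that this scalar is $1$. The claim follows.

3. By the claim, the tensor product of morphisms in $\TT_c$ is given, under the monoidal structure of $I$, by
$$u^aI(\varphi)\ot u^bI(\psi)=u^{a+b}I(\varphi\ot\psi).$$
On the objects $IX$, the associativity and unit isomorphisms and the isomorphisms relating $\ot$ to $\Sigma$ are the images of those of $\TT$. None of these data depends on $c$. Since $I$ is essentially surjective, the triangle equivalence $\TT_0\simeq\TT_1$ of the first step is monoidal. The bracket is zero on $G_0$, while $\{u,u\}\ne0$ in $G_1$.
\end{proof}

\section{Example of an application}

We illustrate Theorem \ref{complete} in the smallest case, where the answer can be checked against the classical one in nonnegative degrees. Let $\kk$ be a field of characteristic different from $2$, and let $A=\kk[z]/(z^2)$. A complete resolution $T$ has one free generator $e_i$ in each degree $i\in\mathbb Z$, and
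$$de_i=ze_{i-1}+(-1)^ie_{i-1}z.$$
Here $T_{\ge0}=B$, and $\Delta(e_N)=\sum_{i+j=N}e_i\ot e_j$ is a diagonal $T\to T\hot_AT$. A basis of $\tHH^*(A)$ is given by the cocycles
$$u_a(e_i)=e_{i-2a},\qquad\xi_a(e_i)=ze_{i-2a-1}\qquad(a\in\mathbb Z).$$
Put $h_a(e_i)=ie_{i-2a}$. Then $\xi'_a=\xi_a-\pa h_a$ sends $e_i$ to $(-1)^{i-1}e_{i-2a-1}z$, and
$$(u_a\ot1)\Delta=\Delta u_a=(1\ot u_a)\Delta,\qquad(\xi_a\ot1)\Delta=\Delta\xi_a,\qquad(1\ot\xi'_a)\Delta=\Delta\xi'_a.$$
So we may take $\alpha=\beta=0$ for $u_a$, and $\alpha=0$, $\beta=-\Delta h_a$ for $\xi_a$. Formula \eqref{F1} gives, for all integers $a$ and $b$,
\begin{gather*}
\{u_a,u_b\}=0,\qquad\{u_a,\xi_b\}=[u_a,h_b]=2a\,u_{a+b},\\
\{\xi_a,\xi_b\}=[\xi_a,h_b]-[\xi_b,h_a]=2(a-b)\xi_{a+b}.
\end{gather*}
Thus the odd part of $\tHH^*(A)$ is the Witt algebra.

\end{document}
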